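\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sumlo}{\sideset{}{'}\sum}
\newcommand{\sumhi}{\sideset{}{''}\sum}
\newcommand{\m}{\boldsymbol{m}}
\subjclass[2020]{11M26, 11N05, 42A75}

\begin{document}
\title{On the density of sign changes of $\psi(x)-x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime number theorem; sign changes; Riemann zeta-function; weak linear independence.}

\begin{abstract}
We prove unconditionally that $\psi(x)-x$ changes sign at least $29\log(T_2/T_1)-O(1)$ times in every interval $[T_1,T_2]$. For the number $V(T)$ of sign changes in $[1,T]$ this gives
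\[
\liminf_{T\to\infty}\frac{V(T)}{\log T}\geq29,
\]
in place of the bound $4.51\ldots$ of Grze\'skowiak, Kaczorowski, Pa\'nkowski and Radziejewski. The proof uses the weak linear independence of the first $500$ zeros of the Riemann zeta-function and allows arbitrary linear relations involving the other zeros. Under the Riemann Hypothesis we also show that $V(T)/\log T\to\infty$ if infinitely many ordinates of zeros lie outside the rational span of the others.
\end{abstract}
\maketitle

\section{Introduction}

Write $\psi(x)=\sum_{n\le x}\Lambda(n)$, and let $V(T)$ count the sign changes of $\psi(x)-x$ for $1\le x\le T$. We call a number $c$ \emph{admissible} if there is a constant $C$ such that
\[
V(T_2)-V(T_1)\ge c\log\frac{T_2}{T_1}-C\qquad\text{for all }T_2\ge T_1\ge1.
\]
Our main result is unconditional.

\begin{thm}\label{thm:main}
The number $29$ is admissible. In particular
\[
\liminf_{T\to\infty}\frac{V(T)}{\log T}\ge29 .
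\]
\end{thm}

Let $\kappa_0$ denote this lower limit. Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of $\zeta(s)$, let $\gamma_0=14.13\ldots\le\gamma_1\le\dots$ be the positive ordinates, and put $\Theta=\sup\beta$. Ingham~\cite{Ing} obtained $\kappa_0>0$, and indeed a sign change in every interval $[x,Cx]$, on the assumption that the supremum $\Theta$ is attained. P\'olya~\cite{Pol} had found the bound $\gamma_0/\pi$ for the upper limit. Kaczorowski~\cite{K1,K2} proved $\kappa_0\ge\gamma_0/(4\pi)$ and then $\kappa_0\ge\gamma_0/\pi$ without any hypothesis, and in~\cite{K5} he showed that the last inequality is strict. The excess over $\gamma_0/\pi$ was raised to $1.867\cdot10^{-30}$ by Morrill, Platt and Trudgian~\cite{MPT}, and to $1/60$ by Grze\'skowiak, Kaczorowski, Pa\'nkowski and Radziejewski~\cite{GKPR}. Thus $\kappa_0\ge4.51\ldots$ was known. Theorem~\ref{thm:main} multiplies this constant by more than six, and it holds in every range $[T_1,T_2]$.

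One expects that $\kappa_0=\infty$. We do not prove this, even under the Riemann Hypothesis. We obtain it under an additional assumption, which is much weaker than the linear independence of all the ordinates. Following Martin and Ng~\cite{MN}, call a positive ordinate \emph{self-sufficient} if it is not a rational linear combination of the other distinct positive ordinates.

\begin{thm}\label{thm:infinite}
Assume the Riemann Hypothesis, and suppose that infinitely many ordinates are self-sufficient. Then every number is admissible. In particular $V(T)/\log T\to\infty$.
\end{thm}

We now describe the method. The papers~\cite{K5,MPT,GKPR} count complex zeros of a $k$-function. We count real zeros of a smoothed error term instead. Let $\Omega$ be the closure of the line $t\mapsto(e^{i\gamma t})_{\gamma>0}$ in the infinite torus, and let $\Prob$ and $\E$ refer to its Haar measure. A uniformly almost periodic function whose frequencies are integer combinations of ordinates extends continuously to $\Omega$. Its expectation is the limit of its averages over long intervals, uniformly in the position of the interval. If $\Theta$ is attained we put, for $s,\tau>0$,
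\[
Z_s(t)=-\sum_{\beta=\Theta}e^{-\gamma^2/(2s^2)}\frac{e^{i\gamma t}}{\rho},\qquad
p(s,\tau)=\Prob\bigl(Z_s(t-\tau)Z_s(t+\tau)<0\bigr).
\]

\begin{prop}\label{prop:sufficient}
Suppose that $\Theta$ is attained, and let $s,\tau>0$. Then every number $c<p(s,\tau)/(2\tau)$ is admissible.
\end{prop}

This rests on the classical fact that convolution with a Gaussian creates no sign changes. It plays the role of the repeated averaging in~\cite{K1,K2}. The difficult case is when the Riemann Hypothesis is true. If the ordinates were linearly independent, then $p(s,\tau)$ could be computed from a product of Bessel functions, as in Wintner~\cite{Win} and Rubinstein and Sarnak~\cite{RS}. We have only the following computed result, which belongs to the theory of weak independence of Grosswald~\cite{Gro} and Anderson and Stark~\cite{AS}.

\begin{thm}[Best and Trudgian {\cite[Appendix A]{BT}}]\label{thm:BT}
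If $n_0,\dots,n_{499}$ are integers with $|n_j|\le5.5\cdot10^5$ and $\sum n_j\gamma_j=0$, then all $n_j$ vanish.
\end{thm}

Accordingly we write $Z_s=A+Y$, where $A$ comes from the ordinates up to $810$. Nothing is known about the way $Y$ depends on $A$. We take $s=500$, so that $Y$ has sup-norm far larger than a typical increment $A(t+\tau)-A(t-\tau)$ of the size we use. Two observations make this affordable.
\begin{itemize}
\item[$(i)$] For large $\xi$, \emph{every} Fourier coefficient of $e^{i\xi A}$ is very small. Hence $e^{i\xi A}$ is almost orthogonal to each function with a moderate sum of absolute values of Fourier coefficients. This applies to $e^{i\xi Y}$, whatever relations its frequencies satisfy (Lemmas~\ref{lem:orth} and~\ref{lem:decay}).
\item[$(ii)$] For small $\xi$ we expand $e^{i\xi Y}$ to first order. The remainder is governed by $\E Y^2$, which is tiny. The linear term only meets the Fourier coefficients of $e^{i\xi A}$ at frequencies above $810$, and these are small too.
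\end{itemize}
As a heuristic comparison, Rice's formula predicts about $48$ sign changes per unit of $\log x$ from the first $500$ zeros without any smoothing. A constant much larger than ours would therefore seem to need information on further zeros.

The constant $C$ in Theorem~\ref{thm:main} is not effective. The only large computations we use are those cited from~\cite{BT,Bre,BPT,PT}. Our own numerical steps involve the first eleven ordinates and integrals of elementary functions.

\section{A sufficient condition for sign changes}

Put $\Delta(t)=\psi(e^t)-e^t$ for $t\ge0$ and $\Delta(t)=0$ for $t<0$. Carlson's density theorem~\cite[Theorem 9.17]{Tit} implies that
\begin{equation}\label{eq:carlson}
\sum_{\beta>\sigma}\frac1{|\rho|}<\infty\qquad\text{for every }\sigma>\tfrac12 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}]
Let $X(t)=e^{-\Theta t}\Delta(t)$. We have
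\begin{equation}\label{eq:local}
\sup_t\int_t^{t+1}|X(u)|\,du<\infty .
\end{equation}
For $\Theta=\frac12$ this follows from Cram\'er's mean square estimate~\cite[Theorem 13.5]{MV}. For $\Theta>\frac12$ the truncated explicit formula and~\eqref{eq:carlson} show that $X$ is bounded.

Let $K(u)=s(2\pi)^{-1/2}e^{-s^2u^2/2}$. Mellin inversion and a shift of the contour give, as $t\to\infty$,
\begin{equation}\label{eq:smooth}
(K*X)(t)=-\sum_\rho\frac{e^{(\rho-\Theta)t}}{\rho}\,e^{(\rho-\Theta)^2/(2s^2)}+o(1)=Z_s(t)+o(1),
\end{equation}
the last step by dominated convergence.

Since $p(s,\tau)>2\tau c$, there are $\delta>0$ and a continuous function $h:\Omega\to[0,1]$ with $\E h>2\tau c$, which vanishes unless the two numbers $Z_s(t\pm\tau)$ have opposite signs and exceed $\delta$ in modulus. Let $I=[t_1,t_2]\subset[0,\infty)$ and $\widetilde Z=K*(X1_I)$. By~\eqref{eq:local} and~\eqref{eq:smooth} there is a number $D$, independent of $I$, such that $|\widetilde Z-Z_s|<\delta$ on $[t_1+D,t_2-D]$.

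Suppose that $X$ has $n$ sign changes in $I$. Apart from a positive factor, $\widetilde Z$ is the Laplace transform of a function with the same signs as $X1_I$. By the rule of signs of Descartes and Laguerre~\cite[Part V, Chapter 1]{PS} it has at most $n$ sign changes. Every $t\in[t_1+D+\tau,t_2-D-\tau]$ with $h(t)>0$ lies within $\tau$ of one of them. Therefore
\[
2\tau n\ge\int_{t_1}^{t_2}h(t)\,dt-2(D+\tau)\ge2\tau c\,(t_2-t_1)-O(1),
\]
uniformly in $I$.
\end{proof}

If $\Theta$ is not attained, we remove the zeros far to the right by means of a non-negative kernel. Such kernels were used to locate sign changes in~\cite{Ing} and, under the Riemann Hypothesis, by Montgomery and Vorhauer~\cite{MVo}.

\begin{lem}\label{lem:notattained}
If $\Theta$ is not attained, then every number is admissible.
\end{lem}

\begin{proof}
Here $\Theta>\frac12$. Let $\delta>0$. By~\eqref{eq:carlson} there is a zero $\rho_*=\beta_*+i\gamma_*$ with $\beta_*$ so close to $\Theta$ that
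\[
\sum_{\beta\ge\beta_*,\ \gamma>0}\frac{2\pi}{\gamma}<\delta .
\]
We take $\gamma_*$ to be the least positive ordinate on the line $\beta=\beta_*$. For each zero $\rho\ne\rho_*$ in this sum, let $\mu_\rho$ be the probability measure on $[0,2\pi/\gamma]$ with density proportional to $e^{-\beta u}$. Its transform $\widehat\mu_\rho(z)=\int e^{zu}\,d\mu_\rho(u)$ vanishes exactly at the points $\beta+ik\gamma$ with $k$ a non-zero integer. So it vanishes at $\rho$ and $\bar\rho$, but not at $\rho_*$.

Let $\mu$ be the convolution of all the $\mu_\rho$. It is an absolutely continuous probability measure on $[0,\delta-2\pi/\gamma_*]$, and $\widehat\mu(z)\ll(1+|\Im z|)^{-1}$ in the critical strip. Since $\widehat\mu_\rho(\rho_*)=1+O(1/\gamma)$, we have $\widehat\mu(\rho_*)\ne0$. The explicit formula converges boundedly on compact intervals, so
\[
\int\Delta(t+u)\,d\mu(u)=-\sum_\rho\widehat\mu(\rho)\frac{e^{\rho t}}{\rho}+O(1)
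=e^{\beta_*t}\bigl(c_*\cos(\gamma_*t+\varphi_*)+o(1)\bigr)
\]
with $c_*>0$. For large $t$ the left side takes both signs in every interval of length $2\pi/\gamma_*$. Hence $\Delta$ takes both signs in every interval $[t,t+\delta]$ with $t$ large, and $1/\delta$ is admissible.
\end{proof}

\section{Sums over the zeros}

In this section and the next we assume the Riemann Hypothesis and fix
\[
s=500,\qquad\tau=\frac1{800},\qquad w(t)=e^{-t^2/(2s^2)}.
\]
For $\gamma>0$ let
\[
a_\gamma=\frac{2w(\gamma)}{|\rho|},\qquad u_\gamma=a_\gamma\cos\gamma\tau,\qquad v_\gamma=a_\gamma\sin\gamma\tau,\qquad\theta_\gamma=\gamma t+\pi-\arg\rho .
\]
A single prime on a sum or product indicates the range $0<\gamma\le810$, and a double prime the range $\gamma>810$. For a function $W$ we write $W_\pm(t)=W(t\pm\tau)$. Then $Z:=Z_s=A+Y$ and $A_\pm=U\pm B$, where
\begin{align*}
A&=\sumlo a_\gamma\cos\theta_\gamma,& Y&=\sumhi a_\gamma\cos\theta_\gamma,\\
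U&=\sumlo u_\gamma\cos\theta_\gamma,& B&=-\sumlo v_\gamma\sin\theta_\gamma .
\end{align*}
We put $\sigma^2=\frac12\sum'a_\gamma^2$ and $\sigma_1^2=\frac12\sum'v_\gamma^2$. Note that $u_\gamma\le2/|\rho|$ and $v_\gamma\le2\tau$. The first ten ordinates, truncated to four decimals, are
\begin{gather*}
14.1347,\quad21.0220,\quad25.0108,\quad30.4248,\quad32.9350,\\
37.5861,\quad40.9187,\quad43.3270,\quad48.0051,\quad49.7738,
\end{gather*}
and $\gamma_{10}>52.9$. As usual $N(t)$ counts the zeros with $0<\gamma\le t$.

\begin{claim}\label{claim:sums}
We have $497\le N(810)\le500$ and $N(1300)-N(810)\le402$. Moreover
\begin{gather*}
0.04118\le\sigma^2\le0.04123,\qquad6.715\le10^4\sigma_1^2\le6.85,\qquad\E Y^2\le1.95\cdot10^{-5},\\
\sumhi a_\gamma\le0.11,\qquad\sum_{810<\gamma\le1300}a_\gamma\le0.103,\qquad\sum_{\gamma>1300}a_\gamma\le0.0073,\\
\sumhi a_\gamma e^{-0.004\gamma}\le0.0025,\qquad\sumhi a_\gamma e^{-0.005\gamma}\le0.001,\\
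\tfrac14\sum_{100<\gamma\le810}u_\gamma^2\ge0.003,\qquad\tfrac14\sum_{200<\gamma\le810}u_\gamma^2\ge0.001,\\
\sumlo\log\frac{u_\gamma}{3.52\cdot10^{-4}}\ge963,\qquad
\sum_{\gamma>0}\frac1{|\rho|^2}\le0.0231,\qquad\sum_{\gamma>0}\frac1{|\rho|^4}\le3.8\cdot10^{-5}.
\end{gather*}
\end{claim}

\begin{proof}
Let $L(t)=\frac t{2\pi}\log\frac t{2\pi e}+\frac78$ and $Q=N-L$. By~\cite[Corollary 1]{BPT} we have $|Q(t)|\le0.28\log t$ for $t\ge2\pi$. The values $L(810)=498.38\ldots$ and $L(1300)=897.22\ldots$ give the bounds for $N$. For the sums we use
\[
\sum_{t_1<\gamma\le t_2}\varphi(\gamma)=\frac1{2\pi}\int_{t_1}^{t_2}\varphi(t)\log\frac t{2\pi}\,dt+\bigl[\varphi Q\bigr]_{t_1}^{t_2}-\int_{t_1}^{t_2}Q\varphi' .
\]
A sum beginning at $\gamma_0$ is started at a point of $[2\pi,14]$, where $Q=-L$ is known exactly. Evaluating the known terms and bounding the others gives
\[
\begin{array}{ll}
\sum'v_\gamma^2/(4\tau^2) & 216.9\pm2\\
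\sum_{\gamma>0}(1-w(\gamma)^2)/|\rho|^2 & 0.002483\pm0.000008\\
\frac12\sum''a_\gamma^2 & (1.84\pm0.09)\cdot10^{-5}\\
\sum''a_\gamma & 0.1068\pm0.0026\\
\sum_{810<\gamma\le1300}a_\gamma & 0.0998\pm0.0026\\
\sum_{\gamma>1300}a_\gamma & 0.0070\pm0.0003\\
\sum''a_\gamma e^{-0.004\gamma} & 0.00235\pm0.00011\\
\sum''a_\gamma e^{-0.005\gamma} & 0.00094\pm0.00005\\
\frac14\sum_{100<\gamma\le810}u_\gamma^2 & 0.00333\pm0.00027\\
\frac14\sum_{200<\gamma\le810}u_\gamma^2 & 0.00114\pm0.00007\\
\sum'\log\bigl(u_\gamma/(3.52\cdot10^{-4})\bigr)\qquad & 977\pm13\\
\sum_{\gamma>50}\gamma^{-4} & (1.02\pm0.37)\cdot10^{-6}.
\end{array}
\]
The bound for $\sigma^2$ follows from the second and third lines and the classical value $\sum_\rho|\rho|^{-2}=0.0461914\ldots$. The zeros with $\gamma\le10^4$ are simple~\cite{Bre}, and the others contribute less than $10^{-50}$ to $Y$. So the third line bounds $\E Y^2$. Finally, the first ten ordinates contribute less than $3.63\cdot10^{-5}$ to $\sum\gamma^{-4}$.
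\end{proof}

\section{Consequences of weak independence}

Let $J_m$ denote the Bessel functions and $j=2.4048\ldots$ the first positive zero of $J_0$. Put $\ell(r)=\min(r^2/4,\,0.541)$.

\begin{lem}\label{lem:bessel}
Let $m\in\mathbb Z$ and $r,h>0$.
\begin{enumerate}
\item[$(i)$] We have $|J_m(r)|\le(r/2)^{|m|}/|m|!$, $|J_m(r)|\le0.7858\,r^{-1/3}$ and $|J_m(r)|e^{h|m|}\le\exp(\frac14r^2\sinh^2h)$.
\item[$(ii)$] For $0\le z<j^2/4$ the function $e^zJ_0(2\sqrt z)$ is positive, decreasing, and at least $1-z^2/4-z^3/6$.
\item[$(iii)$] We have $|J_m(r)|\le e^{-\ell(r)}$.
\item[$(iv)$] We have $\sum_{m\in\mathbb Z}|J_m(r)|\le\min\bigl(e^r,\sqrt{1+4.45r}\,\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first bound in $(i)$ is standard and the second is Landau's~\cite{Lan}. Shifting the path in Bessel's integral by $\pm ih$ gives $|J_m(r)|e^{h|m|}\le I_0(r\sinh h)$, and this implies the third.

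We have $e^zJ_0(2\sqrt z)=\prod_n(1-z/z_n)e^{z/z_n}$, where $z_n\ge j^2/4$, $\sum z_n^{-2}=\frac12$ and $\sum z_n^{-3}=\frac13$. On $[0,1)$ the function $(1-x)e^x$ is positive, decreasing, and at least $1-x^2/2-x^3/2$. This gives $(ii)$.

For $m=0$ and $r<j$, part $(iii)$ follows from $(ii)$. In the other cases $|J_m(r)|\le0.582<e^{-0.541}$. Indeed $|J_0(r)|\le0.403$ for $r\ge j$, $|J_1|\le0.582$, and $|J_m|\le0.675|m|^{-1/3}$ by~\cite{Lan}.

The sum in $(iv)$ is the sum of the moduli of the Fourier coefficients of $e^{ir\cos\theta}$, so it is at most $e^r$. This settles $r\le0.4$. We have $\sum J_m^2(r)=1$ and $\sum m^2J_m^2(r)=r^2/2$. By Cauchy's inequality with weights $m^2+r^2/2$, the square of the sum is at most $2x\coth x$, where $x=\pi r/\sqrt2$. For $r\ge0.4$ this is less than $1+4.45r$.
\end{proof}

For real $x,y$ put
\[
r_\gamma=(x^2u_\gamma^2+y^2v_\gamma^2)^{1/2},\qquad f(x,y)=\sideset{}{'}\prod J_0(r_\gamma),\qquad\Pi(\m)=\sideset{}{'}\prod|J_{m_\gamma}(r_\gamma)|,
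\]
where $\m=(m_\gamma)_{0<\gamma\le810}$ is an integer vector. Let $\omega(\m)=\sum'm_\gamma\gamma$ and $|\m|=\sum'|m_\gamma|$. For an almost periodic function $W$, let $\|W\|$ be the sum of the moduli of its Fourier coefficients. This norm is submultiplicative.

\begin{lem}\label{lem:orth}
Let $0\le x\le16000$, $|y|\le5\cdot10^4$ and $\varepsilon=\exp(-10^5)$. Then
\begin{gather}
\bigl|\E e^{i(xU+yB)}-f(x,y)\bigr|\le\varepsilon,\label{eq:mean}\\
\bigl|\E\,e^{i(xU+yB)}W\bigr|\le\|W\|\bigl(\max_{\m}\Pi(\m)+\varepsilon\bigr),\label{eq:orth}\\
\bigl|\E\sin(xU+yB)\,Y_\pm\bigr|\le\sumhi a_\gamma\Bigl(\max_{\omega(\m)=\gamma,\ |\m|\ge3}\Pi(\m)+\varepsilon\Bigr),\label{eq:linear}
\end{gather}
where an empty maximum is $0$.
\end{lem}

\begin{proof}
By the Jacobi--Anger expansion,
\[
e^{i(xU+yB)}=\sum_{\m}b(\m)\exp\Bigl(i\sumlo m_\gamma\theta_\gamma\Bigr),\qquad|b(\m)|=\Pi(\m),\quad b(\boldsymbol0)=f(x,y).
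\]
The term $\m$ has frequency $\omega(\m)$. Let $M=2\cdot10^5$. Claim~\ref{claim:sums} and Cauchy's inequality give $\sum'a_\gamma\le6.5$. Hence $r_\gamma\le2400$ and $\sum'r_\gamma\le M$. By Lemma~\ref{lem:bessel}, the terms with some $|m_\gamma|>M$ have total modulus at most
\[
500\cdot4\,(1200e/M)^Me^M<\varepsilon .
\]
By Theorem~\ref{thm:BT} the remaining terms have distinct frequencies. This proves~\eqref{eq:mean} and~\eqref{eq:orth}.

Adding $\pi$ to every $\theta_\gamma$ changes the sign of $xU+yB$. So the expansion of $\sin(xU+yB)$ consists of the terms with $|\m|$ odd, divided by $i$. The terms with $|\m|=1$ have $|\omega(\m)|\le810$. This gives~\eqref{eq:linear}.
\end{proof}

Define $R_0,\dots,R_{10}$ by
\[
10^5R_n=2024,\ 1523,\ 1297,\ 1137,\ 1029,\ 937,\ 866,\ 806,\ 753,\ 709,\ 669,
\]
and put
\[
F(x)=\min_{0\le n\le10}(0.541n+R_nx^2),\qquad b=3.2\cdot10^{-4}.
\]
By Claim~\ref{claim:sums},
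\begin{equation}\label{eq:Rn}
\tfrac14\sumlo u_\gamma^2-\sum_{i<n}\gamma_i^{-2}\ge R_n,\qquad\tfrac14\sumlo v_\gamma^2-10\tau^2\ge b .
\end{equation}
For each $n$ we have $0.541n+3.24\ge0.47^2/(4R_n)$, and therefore
\begin{equation}\label{eq:Flinear}
F(x)\ge0.47x-3.24 .
\end{equation}

\begin{lem}\label{lem:decay}
For $x\ge0$ we have $\|e^{ixY}\|\le e^{0.11x}$. For $0\le x\le36$ and all $y$,
\begin{equation}\label{eq:small}
-\log\max_{\m}\Pi(\m)\ge\sumlo\ell(r_\gamma)\ge F(x)+b\min(y^2,200^2).
\end{equation}
For all $y$ we also have
\begin{equation}\label{eq:large}
\|e^{ixY}\|\max_{\m}\Pi(\m)\le
\begin{cases}
e^{-9.72-0.106(x-36)},&36\le x\le73,\\
e^{-13},&73\le x\le16000.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
We have $\|e^{ixY}\|\le\prod''\sum_m|J_m(xa_\gamma)|$. Lemma~\ref{lem:bessel}$(iv)$ and Claim~\ref{claim:sums} give the first assertion. Using the square root bound for $\gamma\le1300$, and the concavity of the logarithm, we also get
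\begin{equation}\label{eq:wiener}
\log\|e^{ixY}\|\le201\log\Bigl(1+\frac{4.45\cdot0.103}{402}\,x\Bigr)+0.0073x .
\end{equation}

The first inequality in~\eqref{eq:small} is Lemma~\ref{lem:bessel}$(iii)$. In the second we may assume $|y|\le200$, as $\ell$ is non-decreasing. Then $r_\gamma^2/4\le36^2/52.9^2+1/16<0.541$ for $\gamma\ge\gamma_{10}$. So $r_\gamma^2/4>0.541$ holds for some number $n$ of the first ten ordinates and for no others. Now~\eqref{eq:small} follows from~\eqref{eq:Rn}.

Let $H(x)=\sum'\ell(xu_\gamma)$. This function is non-decreasing, $\max\Pi\le e^{-H(x)}$, and $H(36)\ge13.68$ by~\eqref{eq:Flinear}. The terms with $\gamma>100$ equal $x^2u_\gamma^2/4$ for $x\le73$, and those with $\gamma>200$ do so for $x\le147$. By Claim~\ref{claim:sums},
\begin{align*}
H(x)&\ge13.68+0.003(x^2-36^2),&&36\le x\le73,\\
H(x)&\ge25.7+0.001(x^2-73^2),&&73\le x\le147,\\
H(x)&\ge41.9,&&x\ge147 .
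\end{align*}
Subtracting $0.11x$ proves~\eqref{eq:large} for $x\le260$.

For larger $x$, Landau's bound and Claim~\ref{claim:sums} give
\[
-\log\max_{\m}\Pi(\m)\ge321+\frac{N(810)}3\log\frac x{1380}.
\]
At $x=260,\ 4000,\ 16000$ the right side exceeds $42$, $497$, $726$ respectively. On $[260,4000]$ we subtract $0.11x$. On $[4000,16000]$ we subtract the bound~\eqref{eq:wiener}, which is below $375$ and $712$ at the endpoints. In both cases the difference is a concave function of $\log x$ and exceeds $13$ at both endpoints.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose first that the Riemann Hypothesis is false. By Lemma~\ref{lem:notattained} we may assume that $\Theta$ is attained. Let $\gamma^*$ be the least positive ordinate on the line $\beta=\Theta$, and take $\tau=\pi/(2\gamma^*)$. As $s\to0$, the function $e^{(\gamma^*/s)^2/2}Z_s(t)$ tends uniformly to a non-zero multiple of $\cos(\gamma^*t+\varphi)$ for some $\varphi$. Hence $p(s,\tau)\to1$, and every $c<\gamma^*/\pi$ is admissible. By Platt and Trudgian~\cite{PT} we have $\gamma^*>3\cdot10^{12}$, which is far more than we need.

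From now on we assume the Riemann Hypothesis and use the notation of Sections 3 and 4. By Proposition~\ref{prop:sufficient} it suffices to prove that
\[
400\,p>29,\qquad\text{where }p=\Prob(Z_+Z_-<0).
\]

\subsection*{A minorant}
Let $\Xi=16000$ and $\widehat J(u)=\pi u(1-u)\cot\pi u+u$, and define
\[
\Phi(x)=\frac2\pi\int_0^\Xi\widehat J\Bigl(\frac\xi\Xi\Bigr)\frac{\sin\xi x}{\xi}\,d\xi,\qquad
\Psi(x)=\frac2\Xi\int_0^\Xi\Bigl(1-\frac\xi\Xi\Bigr)\cos\xi x\,d\xi .
\]
By Vaaler~\cite[Lemma 5 and Theorem 6]{Vaa}, $\widehat J$ decreases from $1$ to $0$ on $[0,1]$, and $|\operatorname{sgn}x-\Phi(x)|\le\Psi(x)$. Let $\eta=33$ and
\[
G=\sum_kc_k\sin(k\eta B),\qquad c_k=\frac4{\pi k}\Bigl(1-\frac k{1000}\Bigr),
\]
where $k$ runs, here and below, over the odd numbers from $1$ to $999$. This is a Fej\'er mean of a square wave, so $|G|\le1$. We note that $\sum c_k<5$ and $\sum_{k\ge5}c_k<3$. We have
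\[
1_{\{Z_+Z_-<0\}}\ge\tfrac12\bigl(\Phi(Z_+)-\Phi(Z_-)\bigr)G-\tfrac12\bigl(\Psi(Z_+)+\Psi(Z_-)\bigr),
\]
directly if $Z_+Z_-\neq0$, and otherwise by continuity from the region $Z_+Z_->0$.

Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is the part of the integral with $\xi\le24$. Expanding $\Phi_1(A_\pm+Y_\pm)$ by Taylor's formula, we obtain
\begin{equation}\label{eq:split}
p\ge S_0+S_1+S_2+S_3-\E\Psi(Z),
\end{equation}
where
\begin{align*}
S_0&=\tfrac12\E\bigl(\Phi_1(A_+)-\Phi_1(A_-)\bigr)G,&
S_1&=\tfrac12\E\bigl(\Phi_1'(A_+)Y_+-\Phi_1'(A_-)Y_-\bigr)G,\\
|S_2|&\le\tfrac12\sup|\Phi_1''|\,\E Y^2,&
S_3&=\tfrac12\E\bigl(\Phi_2(Z_+)-\Phi_2(Z_-)\bigr)G .
\end{align*}

We shall apply Lemma~\ref{lem:orth} with $x=\xi$ and $|y|=|k\eta\pm\xi|$. We omit the terms with $\varepsilon$, which contribute less than $10^{-10}$ in total. (In $S_0$, the range $\xi<10^{-20}$ is estimated trivially.) For $0\le\xi\le36$ put
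\[
\chi_k(\xi)=\frac{c_k}2\sum_\pm\exp\bigl(-b\min((k\eta\pm\xi)^2,200^2)\bigr).
\]
Since $\cosh x\le e^{x^2/2}$ and $2b\eta^2<1$, we have $\chi_1\le c_1e^{-b\eta^2}$. For $k\geq3$ we bound the two exponentials separately. This gives
\begin{equation}\label{eq:chi}
\begin{gathered}
\chi_1\le0.9,\qquad\sum_k\chi_k\le1\qquad(\xi\le36),\\
\chi_3\le0.045,\qquad\sum_{k\ge5}\chi_k\le0.00026\qquad(\xi\le24).
\end{gathered}
\end{equation}
The function $F$ is piecewise quadratic, and integration gives
\begin{equation}\label{eq:integrals}
\begin{gathered}
\int_0^4e^{-F}\le3.62,\qquad\int_4^{6.5}e^{-F}\le1.45,\qquad\int_0^{24}e^{-F}\le6.35,\\
\int_{6.5}^{24}e^{-3F/4}\le2.05,\qquad\int_0^{24}e^{-3F/4}\le7.4 .
\end{gathered}
\end{equation}

\subsection*{The main term}
We have $\sin\xi A_+-\sin\xi A_-=2\cos\xi U\sin\xi B$. So~\eqref{eq:mean} gives
\[
400S_0=\frac{800}\pi\sum_kc_k\int_0^{24}\widehat J\Bigl(\frac\xi\Xi\Bigr)D_k(\xi)\frac{d\xi}\xi,
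\]
where $D_k(\xi)=\frac12\bigl(f(\xi,k\eta-\xi)-f(\xi,k\eta+\xi)\bigr)$.

First let $k\le5$, $\xi\le16.5$ and $0\le y\le k\eta+\xi$. Then
\[
z_\gamma:=r_\gamma^2/4\le\xi^2/200+y^2\tau^2<j^2/4 .
\]
By Lemma~\ref{lem:bessel}$(ii)$, the function
\[
f(\xi,y)\exp\bigl(\tfrac12(\sigma^2-\sigma_1^2)\xi^2+\tfrac12\sigma_1^2y^2\bigr)
\]
is positive, decreasing in $y$, and at least $1-\sum'(z_\gamma^2/4+z_\gamma^3/6)$. Hence $D_5(\xi)\ge0$, and for $k=1,3$ we get
\[
D_k(\xi)\ge\max\bigl(0,1-P_k(\xi)\bigr)\,e^{-\sigma^2\xi^2/2-k^2\eta^2\sigma_1^2/2}\sinh(k\eta\sigma_1^2\xi).
\]
Here, by Claim~\ref{claim:sums}, we may take
\[
P_k(\xi)=\Bigl(\frac14+\frac{\xi^2}{1200}+\frac{\delta_k}6\Bigr)\bigl(3.8\cdot10^{-5}\xi^4+0.0462\,\delta_k\xi^2+220\,\delta_k^2\bigr),
\]
where $\delta_1=0.0039$ and $\delta_3=0.0211$ are upper bounds for $y^2\tau^2$. We have $P_k(\xi)>1$ for $\xi\ge16.5$. Using $\sinh x\ge x$ and $\sigma^2\le0.04123$, we find
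\[
\int_0^{16.5}D_k(\xi)\frac{d\xi}\xi\ge k\eta\sigma_1^2e^{-k^2\eta^2\sigma_1^2/2}\int_0^\infty\bigl(1-P_k(\xi)\bigr)e^{-0.04123\xi^2/2}\,d\xi .
\]
By the formula for Gaussian moments, the last integral is at least $6.172\cdot0.974$ for $k=1$ and at least $6.172\cdot0.941$ for $k=3$. Also $\widehat J(\xi/\Xi)\ge1-10^{-5}$ in this range. So this part of $400S_0$ is at least
\[
(1-10^{-5})\,\frac{3200}{\pi^2}\cdot6.172\,\eta\sigma_1^2\bigl(0.973e^{-\eta^2\sigma_1^2/2}+0.938e^{-9\eta^2\sigma_1^2/2}\bigr).
\]
This expression increases with $\sigma_1^2$ in the range of Claim~\ref{claim:sums}. At $\sigma_1^2=6.715\cdot10^{-4}$ it exceeds $31.45$.

Next let $k\le5$ and $16.5\le\xi\le24$. For $\gamma>\gamma_0$ we still have $r_\gamma<j$. For $\gamma=\gamma_0$ we have $0.14132\,\xi\le r_\gamma\le0.1415\,\xi+0.05$, whence
\[
|J_0(r_\gamma)|\le0.582\,|r_\gamma-j|\le0.086(\xi-16).
\]
Thus $|f(\xi,y)|\le0.086(\xi-16)e^{-R_1\xi^2-by^2}$. By~\eqref{eq:chi}, this part of $400S_0$ has modulus at most
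\[
\frac{800}\pi\int_{16.5}^\infty0.086(\xi-16)e^{-R_1\xi^2}\frac{d\xi}\xi<0.11 .
\]

Finally let $k\ge7$. Then $|D_k(\xi)|\le e^{-12.8}$ by~\eqref{eq:small}. Also $|D_k(\xi)|\le\sigma_1\xi$, because $D_k(\xi)$ is the mean of $\cos\xi U\sin\xi B\sin k\eta B$ for independent uniform phases $\theta_\gamma$. So $\int_0^{24}|D_k|\,d\xi/\xi<3.8\cdot10^{-5}$, and these $k$ contribute less than $0.03$ in modulus. Altogether
\begin{equation}\label{eq:S0}
400S_0\ge31.3 .
\end{equation}

\subsection*{The linear term}
We have $\Phi_1'(x)=\frac2\pi\int_0^{24}\widehat J(\xi/\Xi)\cos\xi x\,d\xi$ and
\[
2\cos\xi A_\pm\sin k\eta B=\sin\bigl(\xi U+(\pm\xi+k\eta)B\bigr)-\sin\bigl(\xi U+(\pm\xi-k\eta)B\bigr).
\]
So we must bound the right side of~\eqref{eq:linear}. For $k\ge5$ we use~\eqref{eq:small}, which gives the bound $0.11\exp(-F(\xi)-b\min(y^2,200^2))$.

For $k=1,3$ we exploit the two conditions on $\m$. Let $0<q\le1$ and $\lambda>0$. If $|\m|\ge3$ and $\omega(\m)>0$, then
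\begin{equation}\label{eq:tilt}
\Pi(\m)\le q^3e^{-\lambda\omega(\m)}\sideset{}{'}\prod C_\gamma,\qquad C_\gamma=\sup_m|J_m(r_\gamma)|\Bigl(\frac{e^{\lambda\gamma}}q\Bigr)^{|m|}.
\end{equation}
We have $r_\gamma/2\le\varrho(\gamma)$, where
\[
\varrho(t)=\frac{w(t)}t\bigl(\xi^2\cos^2t\tau+y^2\sin^2t\tau\bigr)^{1/2}.
\]

\begin{claim}\label{claim:tilt}
In each row of the table below we have $\varrho(t)e^{\lambda t+\varrho(t)^2}\le q$ for $t_0\le t\le810$ and $|y|\le k\eta+\xi$.
\[
\begin{array}{c|c|c|c|c|c}
k&\text{range of }\xi&q&\lambda&t_0&\text{bounds at }t_0\text{ and }810\\\hline
1&[0,4]&1/3&0.004&14.13&0.330,\ 0.268\\
1&[4,6.5]&2/3&0.005&14.13&0.615,\ 0.643\\
1&[6.5,24]&1&0.005&52.9&0.732,\ 0.955\\
3&[0,24]&1&0.004&52.9&0.737,\ 0.894
\end{array}
\]
\end{claim}

Indeed, it suffices to take the largest values of $\xi$ and $|y|$. The resulting function of $t$ first decreases and then increases, and the last column bounds it at the endpoints.

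For $\gamma\ge t_0$ we have $r_\gamma^2/4<0.541$. So Claim~\ref{claim:tilt} and Lemma~\ref{lem:bessel}$(i)$, $(iii)$ give $C_\gamma\le e^{-r_\gamma^2/4}$. In the first two rows this covers all $\gamma$, and~\eqref{eq:small} yields
\[
\sideset{}{'}\prod C_\gamma\le e^{-F(\xi)-by^2}.
\]
In the last two rows the first ten ordinates remain. For these we combine Lemma~\ref{lem:bessel}$(iii)$ with the third bound of Lemma~\ref{lem:bessel}$(i)$, taking $h=4\lambda\gamma<1$. This gives
\[
C_\gamma\le\exp\bigl(-\tfrac34\ell(r_\gamma)+\tfrac1{16}r_\gamma^2\sinh^24\lambda\gamma\bigr).
\]
Since $r_\gamma^2/4\le\xi^2/\gamma^2+y^2\tau^2$, the second terms in the exponent add up to at most $0.0014\xi^2+0.047$. By~\eqref{eq:Rn} we have $\frac14\sum_{50<\gamma\le810}u_\gamma^2\ge R_{10}>4\cdot0.0014$ and $\frac14\sum_{50<\gamma\le810}v_\gamma^2\ge b$. Hence in the last two rows
\[
\sideset{}{'}\prod C_\gamma\le1.05\,e^{-3F(\xi)/4-by^2}.
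\]

We insert these bounds in~\eqref{eq:tilt} and~\eqref{eq:linear}, and use Claim~\ref{claim:sums}, \eqref{eq:chi} and~\eqref{eq:integrals}. The result is
\begin{equation}\label{eq:S1}
\begin{aligned}
400|S_1|\le\frac{800}\pi\Bigl(&0.9\bigl(\tfrac1{27}\cdot0.0025\cdot3.62+\tfrac8{27}\cdot0.001\cdot1.45+1.05\cdot0.001\cdot2.05\bigr)\\
&+0.045\cdot1.05\cdot0.0025\cdot7.4+0.00026\cdot0.11\cdot6.35\Bigr)<0.95 .
\end{aligned}
\end{equation}

\subsection*{The remaining terms}
For all real $x$ we have $\bigl|\int_0^1u\sin xu\,du\bigr|\le0.437$. Since $\widehat J$ decreases, the second mean value theorem gives $|\Phi_1''|\le\frac2\pi\cdot0.437\cdot24^2<161$. Hence
\begin{equation}\label{eq:S2}
400|S_2|\le200\cdot161\cdot1.95\cdot10^{-5}<0.63 .
\end{equation}

To estimate $S_3$ we write $e^{i\xi Z_\pm}=e^{i\xi(U\pm B)}e^{i\xi Y_\pm}$ and apply~\eqref{eq:orth} with $W=e^{i\xi Y_\pm}$. By Lemma~\ref{lem:decay}, \eqref{eq:Flinear} and~\eqref{eq:chi},
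\begin{equation}\label{eq:S3}
\begin{aligned}
400|S_3|\le\frac{800}\pi\Bigl(&\int_{24}^{36}e^{3.24-0.36\xi}\frac{d\xi}\xi+5\int_{36}^{73}e^{-9.72-0.106(\xi-36)}\frac{d\xi}\xi\\
&+5e^{-13}\log\frac{16000}{73}\Bigr)<0.17 .
\end{aligned}
\end{equation}

For $\xi\le16$ we have $|\E e^{i\xi Z}|\le e^{-F(\xi)}+\xi(\E Y^2)^{1/2}$. For larger $\xi$ we use~\eqref{eq:orth} and Lemma~\ref{lem:decay} again. The ranges $[0,16]$, $[16,36]$ and $[36,\Xi]$ give
\[
\int_0^\Xi|\E e^{i\xi Z}|\,d\xi\le(6.35+0.57)+0.23+0.04<7.2,
\]
and so
\begin{equation}\label{eq:Psi}
400\,\E\Psi(Z)\le\frac{800}{\Xi}\cdot7.2=0.36 .
\end{equation}

Inserting \eqref{eq:S0} and \eqref{eq:S1}--\eqref{eq:Psi} in~\eqref{eq:split}, we conclude that
\[
400\,p\ge31.3-0.95-0.63-0.17-0.36-10^{-10}>29 .
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:infinite}}

Here $s$ and $\tau$ are free again. Fix a self-sufficient ordinate $\lambda_0$, and choose $k$ further ones $\lambda_1,\dots,\lambda_k$. The terms of $Z_s$ with frequencies $\pm\lambda_i$ add up to $a_i\cos\theta_i$, say. On $\Omega$ the phases $\theta_0,\dots,\theta_k$ are uniformly distributed, independent of each other, and independent of all the other phases. Let $a=\lim_{s\to\infty}a_0$. We take $s$ so large that $a/2\le a_0\le a$ and $\lambda_ia_i\ge1$ for all $i$. Put $W_s=Z_s-a_0\cos\theta_0$.

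We have $Z_s(t\pm\tau)=Z_s\pm\tau Z_s'+O(\tau^2)$ uniformly on $\Omega$. Fix all phases except $\theta_0$, in such a way that $|W_s|<a_0$. As a function of $\theta_0$, $Z_s$ then has two simple zeros $\pm\vartheta$. At these $|\partial Z_s/\partial\theta_0|\le a_0$ and $Z_s'=W_s'\mp\lambda_0a_0\sin\vartheta$. The two values of $|Z_s'|$ add up to at least $2|W_s'|$. Measuring the set of $\theta_0$ where $|Z_s|<\tau|Z_s'|-O(\tau^2)$, and using Fatou's lemma, we obtain
\[
\liminf_{\tau\to0}\frac{p(s,\tau)}{2\tau}\ge\frac1{\pi a}\,\E\bigl(1_{\{|W_s|<a/2\}}|W_s'|\bigr).
\]
The reflections $\theta_i\mapsto-\theta_i$, $1\le i\le k$, preserve $\Prob$ and $W_s$, and change the signs of the terms $\lambda_ia_i\sin\theta_i$ of $W_s'$. By Khintchine's inequality, the average of $|W_s'|$ over these reflections is at least $(\frac13\sum_{i=1}^k\sin^2\theta_i)^{1/2}$. By Chebyshev's inequality, $\sum_{i=1}^k\sin^2\theta_i\ge k/4$ outside a set of measure at most $2/k$. Hence
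\begin{equation}\label{eq:rice}
\liminf_{\tau\to0}\frac{p(s,\tau)}{2\tau}\ge\frac{\sqrt{k/12}}{\pi a}\Bigl(\Prob\bigl(|W_s|<a/2\bigr)-\frac2k\Bigr).
\end{equation}

It remains to show that the probability on the right, which does not depend on $k$, stays bounded away from $0$ as $s\to\infty$. The series $\sum_{\gamma,\gamma'}|\gamma\gamma'|^{-1}(1+|\gamma-\gamma'|)^{-1}$ converges~\cite[proof of Theorem 13.5]{MV}. So, as $s\to\infty$, the functions $t\mapsto W_s(g+t)$ converge in $L^2[0,1]$ uniformly in $g\in\Omega$. It follows that
\[
I_s(g)=\int_0^1\max\Bigl(0,1-\frac2a|W_s(g+t)|\Bigr)\,dt
\]
converges uniformly to a continuous function $I\ge0$ on $\Omega$. By the explicit formula, the limit of $W_s(t)$ for real $t>0$ is
\[
W(t)=e^{-t/2}\Bigl(\psi(e^t)-e^t+\log2\pi+\tfrac12\log(1-e^{-2t})\Bigr)-a\cos\theta_0(t).
\]
This function has mean value $0$ and non-zero Fourier coefficients. It therefore takes both signs for arbitrarily large $t$. It is continuous apart from isolated upward jumps. So, in passing from positive to negative values, it satisfies $|W|<a/4$ throughout some interval. Thus $I$ does not vanish identically, and
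\[
\liminf_{s\to\infty}\Prob\bigl(|W_s|<a/2\bigr)\ge\lim_{s\to\infty}\E I_s=\E I>0 .
\]
As $k$ is arbitrary, \eqref{eq:rice} shows that $p(s,\tau)/(2\tau)$ is unbounded. Proposition~\ref{prop:sufficient} completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{AS} R.~J. Anderson and H.~M. Stark, \emph{Oscillation theorems}, Analytic Number Theory (Philadelphia, 1980), Lecture Notes in Math. 899, Springer, 1981, 79--106.
\bibitem{BT} D.~G. Best and T.~S. Trudgian, \emph{Linear relations of zeroes of the zeta-function}, Math. Comp. 84 (2015), 2047--2058.
\bibitem{Bre} R.~P. Brent, \emph{On the zeros of the Riemann zeta function in the critical strip}, Math. Comp. 33 (1979), 1361--1372.
\bibitem{BPT} R.~P. Brent, D.~J. Platt and T.~S. Trudgian, \emph{The mean square of the error term in the prime number theorem}, J. Number Theory 238 (2022), 740--762.
\bibitem{Gro} E. Grosswald, \emph{Oscillation theorems of arithmetical functions}, Trans. Amer. Math. Soc. 126 (1967), 1--28.
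\bibitem{GKPR} M. Grze\'skowiak, J. Kaczorowski, \L. Pa\'nkowski and M. Radziejewski, \emph{On the sign changes of $\psi(x)-x$}, arXiv:2408.10399.
\bibitem{Ing} A.~E. Ingham, \emph{A note on the distribution of primes}, Acta Arith. 1 (1936), 201--211.
\bibitem{K1} J. Kaczorowski, \emph{On sign-changes in the remainder-term of the prime-number formula, I}, Acta Arith. 44 (1984), 365--377.
\bibitem{K2} J. Kaczorowski, \emph{On sign-changes in the remainder-term of the prime-number formula, II}, Acta Arith. 45 (1985), 65--74.
\bibitem{K5} J. Kaczorowski, \emph{The $k$-functions in multiplicative number theory, V}, Acta Arith. 59 (1991), 37--58.
\bibitem{Lan} L.~J. Landau, \emph{Bessel functions: monotonicity and bounds}, J. London Math. Soc. (2) 61 (2000), 197--215.
\bibitem{MN} G. Martin and N. Ng, \emph{Inclusive prime number races}, Trans. Amer. Math. Soc. 373 (2020), 3561--3607.
\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.
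\bibitem{MVo} H.~L. Montgomery and U.~M.~A. Vorhauer, \emph{Changes of sign of the error term in the prime number theorem}, Funct. Approx. Comment. Math. 35 (2006), 235--247.
\bibitem{MPT} T. Morrill, D. Platt and T. Trudgian, \emph{Sign changes in the prime number theorem}, Ramanujan J. 57 (2022), 165--173.
\bibitem{PT} D. Platt and T. Trudgian, \emph{The Riemann hypothesis is true up to $3\cdot10^{12}$}, Bull. London Math. Soc. 53 (2021), 792--797.
\bibitem{Pol} G. P\'olya, \emph{\"Uber das Vorzeichen des Restgliedes im Primzahlsatz}, Nachr. Ges. Wiss. G\"ottingen (1930), 19--27.
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.
\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. 3 (1994), 173--197.
\bibitem{Tit} E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
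\bibitem{Vaa} J.~D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.
\bibitem{Win} A. Wintner, \emph{On the asymptotic distribution of the remainder term of the prime-number theorem}, Amer. J. Math. 57 (1935), 534--538.
\end{thebibliography}

\end{document}
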